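\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\ddb}{\mathrm{i}\partial\overline\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\osc}{osc}

\title{Sharp $L^\infty$ estimates for fully non-linear elliptic equations\\
under an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

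\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of the Michael--Simon and Hoffman--Spruck inequalities for the
complex Monge--Amp\`ere operator and for the fully non-linear operators which dominate it.
On every $n$-dimensional complex subvariety of a K\"ahler Cartan--Hadamard manifold, a
solution is bounded by the depth of the radial Euclidean solution with the rearranged
right-hand side, multiplied by a constant depending only on $n$. The estimate is scale
invariant. It does not involve the degree, the codimension, the singularities, the size of
the domain or a lower curvature bound. For compact K\"ahler manifolds with sectional
curvature at most $1$ and injectivity radius at least $1$, we obtain the estimates of
Ko\l odziej, Guo--Phong--Tong and Qiao with a constant which depends on the background
geometry only through the dimension and, polynomially, the volume. A degree-independent
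estimate is also proved for subvarieties of Hermitian manifolds. The main tool is an
exponential decay estimate for sublevel sets whose proof uses no holomorphic coordinates.
Examples show that the dependence on the right-hand side is sharp, and that a bound on the
Sobolev constant is not sufficient.
\end{abstract}

\section{Introduction}\label{sec:intro}

There are two classical ways to bound a solution of the complex Monge--Amp\`ere equation
$(\omega+\ddb u)^n=F\omega^n$. The Moser iteration of Yau \cite{Yau} requires $F\in L^p$
with $p>n$, but it sees the manifold only through its Sobolev and Poincar\'e constants. The
method of Ko\l odziej \cite{Kol} reaches all $p>1$, and even Orlicz spaces very close to
$L^1$. It rests, however, on the exponential integrability of plurisubharmonic functions
\cite{Skoda,Tian}, which is proved in holomorphic charts. The same is true of the PDE
method of Guo--Phong--Tong \cite{GPT} and Guo--Phong \cite{GP}, which covers a large class
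of fully non-linear equations.

Let us describe this class. For a real $(1,1)$-form $\chi$ we write $\chi_u=\chi+\ddb u$,
and $\lambda(\omega^{-1}\chi_u)$ is the vector of eigenvalues of $\chi_u$ with respect to
$\omega$. Let $\Gamma$ be a symmetric open convex cone between
$\Gamma_n=\{\lambda_j>0\ \forall j\}$ and $\Gamma_1=\{\sum\lambda_j>0\}$. Let $f>0$ be a
symmetric $C^1$ function on $\Gamma$ such that, for some $\delta,\Lambda>0$,
\begin{equation}\label{eq:structure}
\frac{\partial f}{\partial\lambda_j}>0,\qquad
\prod_{j=1}^n\frac{\partial f}{\partial\lambda_j}\ge\delta,\qquad
\sum_{j=1}^n\lambda_j\frac{\partial f}{\partial\lambda_j}\le\Lambda f .
\end{equation}
We consider $C^2$ functions $u$ with
\begin{equation}\label{eq:main}
f\bigl(\lambda(\omega^{-1}\chi_u)\bigr)\le\varphi,\qquad
\lambda(\omega^{-1}\chi_u)\in\Gamma .
\end{equation}
Qiao \cite{Qiao} refined the results of \cite{GPT,GP} as follows; he also treated Hermitian
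manifolds with non-degenerate $\chi$.

\begin{thm}[Qiao]\label{thm:Qiao}
Let $(\cM,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $\chi\le M\omega$ be
a K\"ahler form, and put $V_\chi=\int_\cM\chi^n$. If $r>n$, the oscillation of a solution of
\eqref{eq:main} is bounded in terms of $\cM$, $\omega$, $n$, $r$, $\delta$, $\Lambda$, $M$
and the $L^1(\log L)^n(\log\log L)^r$ norm of $\varphi^n/V_\chi$.
\end{thm}

The dependence on $(\cM,\omega)$ is left unspecified here. For Monge--Amp\`ere equations,
Di Nezza--Guedj--Guenancia \cite{DGG} expressed it through the constants in Skoda's
inequality and controlled these in families; on a projective variety of degree $d$ they
obtain the exponent $1/(nd)$. Li \cite{Li} proved a uniform Skoda inequality along
Calabi--Yau degenerations. The local estimates of \cite{ACKPZ,WWZ,Liu} concern bounded
domains in $\mathbb C^n$, and the recent proofs in \cite{GL,DZZ} are carried out on a fixed
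manifold.

For the Sobolev inequality much more is known. By Michael--Simon \cite{MS} and
Hoffman--Spruck \cite{HS}, it holds with a purely dimensional constant on every minimal
submanifold of a Cartan--Hadamard manifold, that is, of a complete simply connected
manifold of non-positive sectional curvature. It is natural to ask whether the sharp
$L^\infty$ estimate is universal in the same sense. There are two obstacles. Without a lower
curvature bound one has no holomorphic charts of controlled size. Moreover, the volume of a
unit ball can be arbitrarily large, as it is for a variety with many sheets. The purpose of
this paper is to show that the answer is nevertheless positive.

All that we shall need from \eqref{eq:main} is the condition
\begin{equation}\label{eq:D}
\chi_u^n\le F\omega^n\quad\text{at every point where }\chi_u>0 \tag{D}
\end{equation}
and, in Theorem~\ref{thm:compact}, the inequality $\operatorname{tr}_\omega\chi_u\ge0$.
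Indeed, \eqref{eq:structure} and the arithmetic-geometric mean inequality give
$\Lambda f\ge n(\delta\lambda_1\cdots\lambda_n)^{1/n}$ on $\Gamma_n$. Hence
\eqref{eq:main} implies \eqref{eq:D} with
\[
F=\delta^{-1}(\Lambda\varphi/n)^n .
\]
We write $|E|=\int_E\omega^n$. For a measurable function $F\ge0$ we put
\[
m_F(s)=\sup_{|E|\le s}\int_EF\omega^n
\]
and
\begin{equation}\label{eq:TW}
\cT(F)=\int_0^\infty\bigl(m_F(s)^{1/n}-s^{1/n}\bigr)_+\frac{ds}{s},\qquad
\cW_a(F)=\int_0^a m_F(s)^{1/n}\,\frac{ds}{s}.
\end{equation}
We say that a K\"ahler manifold $(Y,\omega)$, of any dimension, satisfies \eqref{eq:G} if
\begin{equation}\label{eq:G}
Y\text{ is complete},\qquad \sec_Y\le1,\qquad \operatorname{inj}_Y\ge1. \tag{G}
\end{equation}
Subvarieties carry the induced metric and have dimension $n\ge1$. Our main result is the
following.

\begin{thm}\label{thm:main}
There are constants $c_n,C_n>0$, depending only on $n$, with the following property. Let $X$
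be either
\begin{enumerate}
\item[\rm(a)] a closed analytic subset of pure dimension $n$ in a K\"ahler Cartan--Hadamard
manifold $(Y,\omega)$, or in a geodesic ball of it; or
\item[\rm(b)] a compact connected $n$-dimensional complex submanifold of a K\"ahler manifold
$(Y,\omega)$ satisfying \eqref{eq:G}.
\end{enumerate}
Let $\chi\ge\omega$ be a K\"ahler form on $X_\reg$ and let $\Omega\Subset X$ be open. Let
$u\in C^2(\Omega\cap X_\reg)$ be bounded below, with $\liminf_{x\to\partial\Omega}u\ge0$, and
assume that \eqref{eq:D} holds on $\{u<0\}$. In case {\rm(b)}, assume also that
$\int_\Omega F\omega^n\le c_n$. Then
\begin{equation}\label{eq:mainest}
u\ge-C_n\,\cT(F).
\end{equation}
\end{thm}

\begin{rmk}
The number $\cT(F)/(2\pi n)$ is exactly the depth of the radial solution in $\mathbb C^n$
whose right-hand side is the decreasing rearrangement of $F$ (Example~\ref{ex:radial}). Thus
\eqref{eq:mainest} is a comparison theorem in the manner of Talenti \cite{Tal}, and only
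the value of $C_n$ can be improved. We do not determine that value. The estimate contains
both classical regimes. On the one hand, concavity gives
\[
\cT(F)\le\frac1n\int_0^\infty m_{(F-1)_+}(s)\,s^{\frac1n-2}\,ds ,
\]
which for $n\ge2$ is the Lorentz $L^{n,1}$ norm of $(F-1)_+$ familiar from the Laplace
equation. On the other hand, $m_F(s)\le\min\{\|F\|_{L^1},\|F\|_{L^p}s^{1-1/p}\}$ gives
\[
\cT(F)\le\frac{np}{p-1}\,\|F\|_{L^p}^{\frac1n}\,\|F\|_{L^1}^{\frac{p-1}{np}}
\qquad\text{for every }p>1 .
\]
We have not found \eqref{eq:mainest} in the literature even for $X=\mathbb C^n$.
\end{rmk}

When there is no background form, the radius of the domain enters, and nothing else does.

\begin{cor}\label{cor:abp}
Let $X$, $\Omega$ and $u$ be as in Theorem~\ref{thm:main}{\rm(a)}, but assume \eqref{eq:D}
on $\{u<0\}$ with $\chi=0$. If $\Omega$ lies in a geodesic ball of $Y$ of radius $R$, then
$u\ge-C_n\cW_{R^{2n}}(F)$.
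\end{cor}

This is a complex Alexandrov--Bakelman--Pucci principle on arbitrary subvarieties. If
$a^{j\bar k}u_{j\bar k}\le h$ with $(a^{j\bar k})>0$, it applies with
$F=h_+^n/(n^n\det a)$, the determinant being taken in a unitary frame.

Next we allow $\chi$ to degenerate, as in Theorem~\ref{thm:Qiao}.

\begin{thm}\label{thm:compact}
Let $\cM$ be a compact connected $n$-dimensional complex submanifold of a K\"ahler manifold
$(Y,\omega)$ satisfying \eqref{eq:G}. Let $V=|\cM|$, and let $\mu_1$ be the first positive
eigenvalue of the Laplacian of $\cM$. Let $\chi\le M\omega$ be a K\"ahler form on $\cM$, and
let $u\in C^2(\cM)$ satisfy \eqref{eq:D} and $\operatorname{tr}_\omega\chi_u\ge0$. Then
\begin{equation}\label{eq:compact}
\osc_\cM u\le C_n\,M\,V\Bigl(\frac1{\mu_1}+\log(2+V)\Bigr)\exp\cW_1(F/V_\chi).
\end{equation}
If $\cM=Y$, then
\begin{equation}\label{eq:compact2}
\osc_\cM u\le C_n\,M\,V^3\exp\cW_1(F/V_\chi).
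\end{equation}
\end{thm}

Every compact K\"ahler manifold satisfies \eqref{eq:G} after rescaling. So the dependence
on $(\cM,\omega)$ in Theorem~\ref{thm:Qiao} reduces to upper bounds on the curvature and the
volume and a lower bound on the injectivity radius. The factor $V$ in \eqref{eq:compact} is
necessary, and no such estimate for $F\in L^p$, $p<n$, can depend on the Sobolev constant
alone (Example~\ref{ex:expander}). As a by-product of working with $m_F$, the range $r>n$ in
Theorem~\ref{thm:Qiao} extends to $r>n-1$, by the elementary Proposition~\ref{prop:orlicz}.
For $n\ge2$ the estimate fails at $r=n-1$ by \cite[Example 7.7]{Qiao}.

Finally, we have a degree-independent statement in the Hermitian setting.

\begin{thm}\label{thm:herm}
Let $(Y,\omega)$ be a compact Hermitian manifold. There is $c=c(Y,\omega)>0$ with the
following property. Let $X\subset Y$ be any analytic subset of pure dimension $n$, and let
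$\chi\ge\eps\omega$, $\eps>0$, be a real $(1,1)$-form on $X_\reg$. Let $u\in C^2(X_\reg)$ be
bounded below and satisfy \eqref{eq:D}. Then the set $E=\{u<\inf u+\eps\}$ satisfies
\begin{equation}\label{eq:herm}
\cW_1(F\one_E)\ge c\,\eps .
\end{equation}
In particular:
\begin{enumerate}
\item[\rm(1)] For $r>n-1$, the volume $|E|$ has a positive lower bound depending only on
$Y$, $\omega$, $\eps$, $r$ and the $L^1(\log L)^n(\log\log L)^r$ norm of $F$.
\item[\rm(2)] If $F=e^uG$, then $u\ge-\eps-n\log\bigl(\cW_1(G)/(c\eps)\bigr)$.
\end{enumerate}
\end{thm}

The new ingredient in the proofs is Theorem~\ref{thm:exp}. It says that if a
$\chi$-plurisubharmonic function $v$ has small Monge--Amp\`ere mass $m$ on $\{v<0\}$, then
\[
\bigl|\{v<-C_n\,t\,m^{1/n}\}\bigr|\le m\,e^{-t}\qquad(t\ge1).
\]
Like Skoda \cite{Skoda}, we estimate $v$ by the Newtonian potential of its Laplacian. His
argument needs bounds for the density ratios of $\Delta v$ and of the volume, and in our
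setting both can be arbitrarily large. We show that they are bounded \emph{on the sublevel
set of depth $t$, at all scales down to $e^{-t}$}. The remaining scales contribute an
exponentially small error.

The other tools are known in substance. The comparison principle is that of Bedford--Taylor
\cite{BT}, used as in \cite{Kol}. The passage to general operators through an auxiliary
Monge--Amp\`ere equation is due to \cite{GPT,GP}, and our auxiliary equation is penalized
in the manner of Berman \cite{Ber}. The localization at a minimum point in
Section~\ref{sec:herm} goes back to B\l ocki \cite{Blo}.

Sections~\ref{sec:rearr} and \ref{sec:iter} contain the real-variable lemmas, and
Section~\ref{sec:prelim} the geometric ones. The exponential estimate is proved in
Section~\ref{sec:exp}. Theorem~\ref{thm:main} and Corollary~\ref{cor:abp} are proved in
Section~\ref{sec:main}, Theorem~\ref{thm:compact} in Section~\ref{sec:compact}, and
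Theorem~\ref{thm:herm} in Section~\ref{sec:herm}. Section~\ref{sec:ex} gives the examples,
and Appendix~\ref{app} the eigenvalue bound needed for \eqref{eq:compact2}. Unless we say
otherwise, $c$, $C$, $C_1$, $C_2,\dots$ are positive constants depending only on $n$.

\section{Rearrangements and an inequality of Orlicz type}\label{sec:rearr}

We first collect the properties of $m_F$ which will be used. If $F^*$ is the decreasing
rearrangement of $F$, extended by zero, then $m_F(s)=\int_0^sF^*$. Hence $m_F$ is
non-decreasing and $m_F(s)/s$ is non-increasing. It follows that for $a,t>0$,
\begin{equation}\label{eq:elem}
\begin{gathered}
m_F(a)^{1/n}\le\cW_a(F),\qquad t\,m_F(e^{-t})^{1/n}\le\cW_1(F),\\
\sum_{j\ge0}2^jt\;m_F(e^{-2^jt})^{1/n}\le2\,\cW_1(F).
\end{gathered}
\end{equation}
For the first inequality use $m_F(s)\ge sm_F(a)/a$ on $(0,a)$. For the other two, write
$\cW_1(F)=\int_0^\infty m_F(e^{-\tau})^{1/n}d\tau$ and restrict the integral to $[0,t]$, or
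to the intervals $[2^{j-1}t,2^jt]$.

Let $\|F\|_{n,r}$ be the $L^1(\log L)^n(\log\log L)^r$ norm, namely the Luxemburg norm for
the function $\Phi(t)=t\log^n(1+t)\log^r(1+\log(1+t))$.

\begin{prop}\label{prop:orlicz}
If $r>n-1$, then $\cW_1(F)\le C(n,r)\|F\|_{n,r}^{1/n}$. If in addition
$|\{F>0\}|\le e^{-2^J}$ for an integer $J\ge0$, then
\[
\cW_1(F)\le C(n,r)\,(1+J)^{-\frac{r-n+1}{n}}\,\|F\|_{n,r}^{1/n}.
\]
\end{prop}

\begin{proof}
By homogeneity we may assume $\int_0^\infty\Phi(F^*)\le1$. For $j\ge0$ put
\[
I_j=(e^{-2^{j+1}},e^{-2^j}],\qquad a_j=\int_{I_j}F^*,\qquad b_j=\int_{I_j}\Phi(F^*).
\]
On $I_j$ we have either $F^*(s)\le s^{-1/2}$ or $\log(1+F^*(s))\ge2^{j-1}$. Therefore
\[
a_j\le2e^{-2^{j-1}}+C(n,r)\,2^{-jn}(1+j)^{-r}b_j .
\]
Moreover $m_F\le\sum_{i\ge j}a_i$ on $I_j$, and $m_F\le e\sum_{i\ge0}a_i$ on $(e^{-1},1]$.
Since $\int_{I_j}ds/s=2^j$, we get $\cW_1(F)\le5\sum_i2^ia_i^{1/n}$. Under the additional
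hypothesis $a_i=0$ for $i<J$; without it take $J=0$. Then
\[
\cW_1(F)\le C(n,r)\sum_{i\ge J}\Bigl(2^ie^{-2^{i-1}/n}+(1+i)^{-r/n}b_i^{1/n}\Bigr).
\]
As $\sum b_i\le1$, H\"older's inequality bounds the sum by a multiple of
$(1+J)^{-(r-n+1)/n}$.
\end{proof}

\section{An iteration lemma with two regimes}\label{sec:iter}

The following lemma of De Giorgi type joins two different decay estimates. Hypothesis
\eqref{eq:it1} will come from the Sobolev inequality, and \eqref{eq:it2} from the
exponential estimate.

\begin{lem}\label{lem:iter}
Let $m:(0,\infty)\to(0,\infty)$ be non-decreasing. Assume that $A(s)=m(s)/s$ is
non-increasing and that $A(s_0)\ge1$. Let $\tau:(0,s_0]\to\mathbb R$ be non-increasing, and
let $B>0$. Suppose that for every $s\in(0,s_0]$,
\begin{align}
\tau(s/2)-\tau(s)&\le B\,s^{1/n}\bigl(A(s/2)-1\bigr)&&\text{if }A(s)<2,\label{eq:it1}\\
\tau\bigl(s/A(s)\bigr)-\tau(s)&\le B\,m(s)^{1/n}\log A(s)&&\text{if }A(s)\ge2.\label{eq:it2}
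\end{align}
Then, with $g(s)=\bigl(m(s)^{1/n}-s^{1/n}\bigr)_+$,
\[
\tau(0+)-\tau(s_0)\le CB\int_0^\infty g(s)\,\frac{ds}{s}.
\]
\end{lem}

\begin{proof}
Put $A_j=A(s_j)$ and $s_{j+1}=s_j/\max\{2,A_j\}$, so that $s_j\to0$.

Suppose $A_j<2$. Then $1\le A(s_j/2)\le4$, and hence
$A(s_j/2)-1\le4n(A(s_j/2)^{1/n}-1)$. For $s\in[s_j/4,s_j/2]$ we have
$g(s)\ge(s_j/4)^{1/n}(A(s_j/2)^{1/n}-1)$. Thus
\[
\tau(s_{j+1})-\tau(s_j)\le CB\int_{s_j/4}^{s_j/2}g(s)\,\frac{ds}{s}.
\]
These intervals have disjoint interiors.

Suppose $A_j\ge2$. For $s\in[s_j,s_j\sqrt{A_j}]$ we have $m(s)\ge m(s_j)$ and
$s\le m(s_j)/\sqrt2$, so $g(s)\ge c\,m(s_j)^{1/n}$. Thus
\[
\tau(s_{j+1})-\tau(s_j)\le CB\int_{s_j}^{s_j\sqrt{A_j}}g(s)\,\frac{ds}{s}.
\]
These intervals also have disjoint interiors, because
\[
s_{j+1}\sqrt{A_{j+1}}=\sqrt{s_{j+1}m(s_{j+1})}\le\sqrt{s_{j+1}m(s_j)}=s_j .
\]
Summing over $j$ proves the lemma.
\end{proof}

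\section{Preliminaries on submanifolds under an upper curvature bound}\label{sec:prelim}

In this section and the next, $(Y,\omega)$ satisfies \eqref{eq:G} and $\cM\subset Y$ is an
$n$-dimensional complex submanifold, not necessarily closed. On $\cM$ we write
$\omega=\mathrm ig_{j\bar k}dz^j\wedge d\bar z^k$, $\Delta w=g^{j\bar k}w_{j\bar k}$ and
$|\partial w|^2=g^{j\bar k}w_jw_{\bar k}$. The Riemannian metric is $\omega(\cdot,J\cdot)$.
Let $d$ be the distance of $Y$. For $x\in\cM$ put
\[
\rho_x=\tfrac12d(x,\cdot)^2,\qquad B_x(s)=\{y\in\cM:\rho_x(y)\le s\}.
\]
The function $\rho_x$ is smooth where $\rho_x<1/2$. There the Hessian comparison theorem
bounds its Hessian on $Y$ from below by $d\cot d\ge1-\rho_x$ times the metric. Since $Y$ is
K\"ahler, we obtain
\begin{equation}\label{eq:hess}
\ddb\rho_x\ge(1-\rho_x)\,\omega,\qquad
\mathrm i\partial\rho_x\wedge\overline\partial\rho_x\le\rho_x\,\omega
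\qquad\text{on }\{\rho_x<1/2\}.
\end{equation}
Both inequalities restrict to $\cM$, and the second means $|\partial\rho_x|^2\le\rho_x$.
Fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $[0,1/8]$, $\zeta=0$ on
$[1/4,\infty)$ and $|\zeta'|\le9$.

\begin{lem}\label{lem:peak}
For $x\in\cM$ and $0<s\le1/8$ there is $\psi\in C^\infty(\cM)$ such that
\[
0\le\psi\le\log(1/s),\qquad \omega_\psi\ge0\ \text{ on }\cM,\qquad
\omega_\psi\ge\frac{\omega}{40s}\ \text{ on }B_x(s).
\]
\end{lem}

\begin{proof}
Let $k(\rho)=\zeta(\rho)/(10(\rho+s))$ and $\psi=\int_0^{\rho_x}k$. The bounds on $\psi$
are clear. Since $k\ge0$ and $k'\le0$, \eqref{eq:hess} gives
$\ddb\psi\ge((1-\rho)k+\rho k')\,\omega$ with $\rho=\rho_x$. Finally,
\[
(1-\rho)k+\rho k'
=\frac1{10}\Bigl(\frac{s\zeta}{(\rho+s)^2}+\frac{\rho(\zeta'-\zeta)}{\rho+s}\Bigr)
\ge\frac{s\zeta}{10(\rho+s)^2}-1 .\qedhere
\]
\end{proof}

The next lemma is a standard form of the comparison principle.

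\begin{lem}\label{lem:comparison}
Let $\chi\ge\omega$ be a K\"ahler form on $\cM$. Let $v,\psi$ be smooth functions with
$\chi_v\ge0$, $\chi_\psi\ge0$, $\{v<0\}\Subset\cM$ and $0\le\psi\le L$. Then for
$0<\theta\le1$ and $0\le j\le n$,
\begin{equation}\label{eq:cln}
\int_{\{v<-j\theta L\}}\chi_\psi^j\wedge\chi_v^{n-j}\le\theta^{-j}\int_{\{v<0\}}\chi_v^n .
\end{equation}
In particular,
\begin{equation}\label{eq:cln0}
|\{v<0\}|\le\int_{\{v<0\}}\chi_v^n,\qquad
\int_{\{v<0\}}\chi_v\wedge\omega^{n-1}\le\int_{\{v<0\}}\chi_v^n .
\end{equation}
\end{lem}

\begin{proof}
For $j<n$ let $T=\chi_\psi^j\wedge\chi_v^{n-j-1}$ and $h=v+(j+1)\theta L-\theta\psi$. Then
\[
\{v<-(j+1)\theta L\}\subset\{h<0\}\subset\{v<-j\theta L\}.
\]
If $\xi$ is smooth, non-increasing and zero on $[0,\infty)$, Stokes' theorem gives
\[
\int\xi(h)\,\ddb h\wedge T=-\int\xi'(h)\,\mathrm i\partial h\wedge\overline\partial h\wedge T\ge0 .
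\]
Letting $\xi$ increase to $\one_{(-\infty,0)}$ we get $\int_{\{h<0\}}\ddb h\wedge T\ge0$. Now
$\ddb h=\chi_v-\theta\chi_\psi-(1-\theta)\chi$, so
\[
\theta\int_{\{v<-(j+1)\theta L\}}\chi_\psi\wedge T\le\int_{\{v<-j\theta L\}}\chi_v\wedge T .
\]
Induction on $j$ gives \eqref{eq:cln}. For \eqref{eq:cln0} take $\psi=0$, $L=0$ and
$\theta=1$.
\end{proof}

We also need a pointwise bound by a Newtonian potential.

\begin{lem}\label{lem:potential}
There is $C_1\ge1$ with the following property. Let $w\in C^2(\cM)$ with
$E=\{w>0\}\Subset\cM$. Let $\sigma$ be a finite positive measure carried by $E$ such that
$-\Delta w\,\omega^n\le n\sigma$ on $E$. Then for all $x\in E$,
\begin{equation}\label{eq:potential}
w(x)\le C_1\int_0^{1/4}\frac{\sigma(B_x(s))}{s^n}\,ds+C_1\int_Ew\,\omega^n .
\end{equation}
\end{lem}

\begin{proof}
For $0<\eps\le1/8$ the function $k(\rho)=\zeta(\rho)e^{n\rho}(\rho+\eps)^{-n}$ is
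non-increasing. Let $K=\int_{\rho_x}^\infty k\ge0$. By \eqref{eq:hess}, with $\rho=\rho_x$,
\[
-\Delta K=k\Delta\rho+k'|\partial\rho|^2\ge n(1-\rho)k+\rho k'
=\frac{n\eps\,\zeta e^{n\rho}}{(\rho+\eps)^{n+1}}+\frac{\rho\,\zeta'e^{n\rho}}{(\rho+\eps)^n}.
\]
Hence $-\Delta K\ge c\,\eps^{-n}\one_{B_x(\eps)}-C$. The function $w_+$ has compact support,
and $\Delta w_+\ge\one_E\Delta w$ as distributions by Kato's inequality. Testing against $K$
gives
\[
\frac{c}{\eps^n}\int_{B_x(\eps)}w_+\,\omega^n-C\int_Ew\,\omega^n
\le n\int K\,d\sigma=n\int_0^{1/4}k(s)\,\sigma(B_x(s))\,ds .
\]
Here $k(s)\le e^{n/4}s^{-n}$. The set $B_x(\eps)$ contains the intrinsic ball of $\cM$ of
radius $\sqrt{2\eps}$ about $x$, so \eqref{eq:potential} follows as $\eps\to0$.
\end{proof}

Taking $w=1$ and $\sigma=0$, we see that
\begin{equation}\label{eq:vollower}
|\cM|\ge1/C_1\qquad\text{if $\cM$ is compact}.
\end{equation}

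Complex submanifolds are minimal. So the theorem of Hoffman--Spruck \cite[Theorem 2.1]{HS}
provides $c_0=c_0(n)>0$ such that $\|h\|_{L^{2n/(2n-1)}}\le C\|\nabla h\|_{L^1}$ for every
compactly supported Lipschitz function $h\ge0$ on $\cM$ with $|\{h>0\}|\le c_0$. Applying it
to $h^2$ and using H\"older's inequality, we obtain for such $h$
\begin{equation}\label{eq:FK}
\int h^2\,\omega^n\le C\,|\{h>0\}|^{1/n}\int|\partial h|^2\,\omega^n .
\end{equation}
From now on we put $m_0=\min\{c_0,1/(2C_1)\}$.

\section{An exponential estimate of Brezis--Merle type}\label{sec:exp}

This section contains the main step. We begin by splitting the potential in
\eqref{eq:potential} at the scale $e^{-t}$.

\begin{lem}\label{lem:split}
Let $w$, $E$, $\sigma$ be as in Lemma~\ref{lem:potential}, with $|E|\le m_0$. Let $t\ge3$,
$b>0$ and $0<\kappa\le1$. Assume that $\sigma(E)\le b$ and that for all $x\in E$,
\begin{equation}\label{eq:splithyp}
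\sigma(B_x(s))\le b\,s^{n-1}\quad(e^{-t}\le s\le\tfrac18),\qquad
\int_0^{e^{-t}}\frac{|E\cap B_x(s)|}{s^n}\,ds\le\kappa .
\end{equation}
Then $|\{w>C_2\,b\,t\}|\le\kappa$.
\end{lem}

\begin{proof}
Let $H(x)=\int_0^{e^{-t}}\sigma(B_x(s))s^{-n}ds$. Since $y\in B_x(s)$ if and only if
$x\in B_y(s)$, Fubini's theorem gives
\[
\int_EH\,\omega^n=\int_E\int_0^{e^{-t}}\frac{|E\cap B_y(s)|}{s^n}\,ds\,d\sigma(y)\le b\kappa .
\]
The range $e^{-t}\le s\le1/4$ contributes at most $bt+8^nb$ to the first integral in
\eqref{eq:potential}. Hence on $E$
\[
w\le Cbt+C_1H+C_1I,\qquad I=\int_Ew\,\omega^n .
\]
Integrate this over $E$ and use $C_1|E|\le1/2$. The result is $I\le Cbt$, and so
$w\le Cbt+C_1H$. By Chebyshev's inequality, $H\le b$ outside a subset of $E$ of volume at
most $\kappa$.
\end{proof}

\begin{thm}\label{thm:exp}
Let $\chi\ge\omega$ be a K\"ahler form on $\cM$, and let $v\in C^\infty(\cM)$ satisfy
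$\chi_v\ge0$ and $\{v<0\}\Subset\cM$. If $\int_{\{v<0\}}\chi_v^n\le m$ with $0<m\le m_0$,
then
\begin{equation}\label{eq:exp}
\bigl|\{v<-C_3\,t\,m^{1/n}\}\bigr|\le m\,e^{-t}\qquad\text{for all }t\ge1 .
\end{equation}
\end{thm}

\begin{proof}
Multiplying $\omega$, $\chi$ and $v$ by $(m_0/m)^{1/n}\ge1$ preserves \eqref{eq:G}, and
\eqref{eq:exp} is invariant under this scaling. So we may assume $m=m_0$; note that
$m_0\le1$. For $t\ge3$ put
\[
w=-v-nt,\qquad E=\{w>0\},\qquad \sigma=\one_E\,\chi_v\wedge\omega^{n-1}.
\]
Then $-\Delta w\,\omega^n\le n\sigma$ on $E$. By \eqref{eq:cln0}, $|E|\le m_0$ and
$\sigma(E)\le1$.

Fix $x\in E$ and $0<s\le1/8$, and let $\psi$ be given by Lemma~\ref{lem:peak}. Put
\[
L=\log(1/s),\qquad \theta=\frac{t}{t+L}.
\]
Since $\theta L\le t$, we have $E\subset\{v<-j\theta L\}$ for all $j\le n$. Also
$\chi_\psi\ge\omega_\psi$. Thus \eqref{eq:cln} with $j=n-1$ and $j=n$ gives
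\begin{equation}\label{eq:density}
\sigma(B_x(s))\le\Bigl(40s\bigl(1+\tfrac Lt\bigr)\Bigr)^{n-1},\qquad
|E\cap B_x(s)|\le\Bigl(40s\bigl(1+\tfrac Lt\bigr)\Bigr)^{n}.
\end{equation}
If $s\ge e^{-t}$ then $L\le t$, so the first condition in \eqref{eq:splithyp} holds with
$b=80^{n-1}$. For the second,
\[
\int_0^{e^{-t}}\frac{|E\cap B_x(s)|}{s^n}\,ds
\le40^n\int_t^\infty\bigl(1+\tfrac Lt\bigr)^ne^{-L}\,dL\le C_4e^{-t},
\]
where $C_4\ge1$. Lemma~\ref{lem:split} now yields $|\{v<-Ct\}|\le C_4e^{-t}$ for all
$t\ge\max\{3,\log C_4\}$. Replacing $t$ by $(3+\log(C_4/m_0))\,t$, we obtain \eqref{eq:exp}
for all $t\ge1$.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} estimates on subvarieties}\label{sec:main}

We first treat smooth $\chi$-plurisubharmonic functions, and then reduce
Theorem~\ref{thm:main} to this case.

\begin{prop}\label{prop:psh}
Let $\cM$, $\chi$ and $v$ be as in Theorem~\ref{thm:exp}, so that
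$\int_{\{v<0\}}\chi_v^n\le m_0$. If $\chi_v^n\le F\omega^n$ on $\{v<0\}$, then
$v\ge-C\,\cT(F)$. If $Y$ is a Cartan--Hadamard manifold, the restriction on the mass is not
needed.
\end{prop}

\begin{proof}
If $\omega$, $\chi$ and $v$ are multiplied by a positive constant, $\cT(F)$ is multiplied by
the same constant. A Cartan--Hadamard manifold satisfies \eqref{eq:G} at every scale, so the
last assertion follows from the first.

We may assume that $F=\one_{\{v<0\}}\chi_v^n/\omega^n$ and that $s_0=|\{v<0\}|>0$. Let
$m=m_F\le m_0$ and $A(s)=m(s)/s$. By \eqref{eq:cln0}, $s_0\le m(s_0)\le m_0$. Define
\[
\nu(t)=|\{v<-t\}|,\qquad \tau(s)=\inf\{t\ge0:\nu(t)\le s\}.
\]
Then $\nu(\tau(s))\le s$, $\tau(s_0)=0$ and $\tau(0+)=-\inf v$. It remains to check the two
hypotheses of Lemma~\ref{lem:iter}. Let $0<s\le s_0$.

Suppose $A(s)\ge2$. The mass of $\chi_v^n$ on $\{v<-\tau(s)\}$ is at most $m(s)$. Apply
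Theorem~\ref{thm:exp} to $v+\tau(s)$ with $t=2\log A(s)\ge1$. Since $m(s)e^{-t}=s/A(s)$, this
gives \eqref{eq:it2}.

To prove \eqref{eq:it1}, let $\tau_1=\tau(s)$ and $\tau_2=\tau(s/2)$, and assume
$\tau_2>\tau_1$. For $\tau_1\le t<\tau_2$ we have $s/2<\nu(t)\le s$. Using
$\ddb v\le\chi_v-\omega$ and \eqref{eq:cln0} for $v+t$, we get
\[
\int_{\{v<-t\}}\ddb v\wedge\omega^{n-1}\le m(\nu(t))-\nu(t)\le s\bigl(A(s/2)-1\bigr).
\]
Let $h=\min\{(-v-\tau_1)_+,\tau_2-\tau_1\}=\int_{\tau_1}^{\tau_2}\one_{\{v<-t\}}\,dt$. Then
\[
\int|\partial h|^2\,\omega^n=\int h\,\Delta v\,\omega^n
\le n(\tau_2-\tau_1)\,s\bigl(A(s/2)-1\bigr).
\]
On the other hand $|\{h>0\}|\le s\le c_0$, and $h=\tau_2-\tau_1$ on a set of volume at least
$s/2$. So \eqref{eq:FK} gives
\[
(\tau_2-\tau_1)^2\,\frac s2\le Cs^{1/n}(\tau_2-\tau_1)\,s\bigl(A(s/2)-1\bigr),
\]
which is \eqref{eq:it1}.
\end{proof}

We shall use two existence theorems for the equation $\chi_v^n=\Psi(z,v)\,\omega^n$ with
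$\chi_v>0$. In both, $\chi$ is K\"ahler and $\Psi>0$ is smooth and increasing in $v$.
\begin{itemize}
\item On a compact manifold with smooth boundary, there is a smooth solution with zero
boundary values if there is a smooth subsolution $\underline v$ with
$\chi_{\underline v}>0$ and zero boundary values \cite[Theorem 1.1]{GuanLi}.
\item On a closed connected manifold, there is a smooth solution if
$\int\Psi(z,a)\,\omega^n=\int\chi^n$ for some constant $a$; see \cite{Yau} or
\cite[Theorem 1.3]{GuanLi}.
\end{itemize}
For $n=1$ the equation is semilinear and both statements are classical.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $c_n=m_0/2$ and fix $\eta>0$.

\emph{Step 1: removing the singularities.} In case (a), the ambient manifold or ball is
Stein, because the squared distance to a point is strictly plurisubharmonic. By Cartan's
Theorem B it carries a holomorphic function $h$ which vanishes on the singular set of $X$,
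but not identically on any irreducible component of $X$. Then $\cM=X\setminus\{h=0\}$ is a
Stein manifold, dense in $X$. Normalize $|h|\le1/2$ on $\overline\Omega$ and put
$u_\eta=u-\eta\log|h|$. In case (b) put $\cM=X$ and $u_\eta=u+\eta$.

In both cases $\chi_{u_\eta}=\chi_u$ on $\Omega\cap\cM$. By the hypotheses on $u$, the set
\[
K=\{x\in\Omega\cap\cM:u_\eta(x)\le0\}
\]
is a compact subset of the open set $U=\{x\in\Omega\cap\cM:u(x)<0\}$.

\emph{Step 2: the auxiliary equation.} Let $F_0$ be $\chi_u^n/\omega^n$ where $\chi_u>0$,
and zero elsewhere. This function is continuous on $U$. Let $F_1=\xi F_0$, where
$\xi\in C_c(U)$, $0\le\xi\le1$ and $\xi=1$ on $K$. Then $F_1\le F$.

In case (a), let $D=\{q<0\}\Subset\cM$ be a smoothly bounded sublevel set of a smooth
strictly plurisubharmonic exhaustion $q$, chosen to contain the support of $\xi$. In case
(b), let $D=X$. For small $\eps>0$ choose $G\in C^\infty(\overline D)$ with
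$F_1<G<F_1+\eps$. For $\beta>0$ we solve
\begin{equation}\label{eq:aux}
\chi_v^n=G\omega^n+e^{\beta v}\chi^n,\quad\chi_v>0\quad\text{on }\overline D,\qquad
v=0\quad\text{on }\partial D .
\end{equation}
In case (a), a large multiple of $q$ is a subsolution. In case (b), \eqref{eq:vollower} gives
\[
\int_X G\omega^n<\int_X(F_1+2\eps)\,\omega^n\le m_0<|X|\le\int_X\chi^n
\]
for small $\eps$, so the compatibility condition holds. Hence \eqref{eq:aux} has a smooth
solution.

\emph{Step 3: comparison.} At an interior maximum of $v$ we have $\chi_v^n\le\chi^n$, which
forces $v<0$ there. Thus $v\le0$. Suppose that $u_\eta-v$ has a negative minimum over $K$ at
a point $x$. Then $u_\eta(x)<0$, so $x$ is an interior point of $K$, and
$\chi_u\ge\chi_v>0$ at $x$. This gives $F_1(x)\ge G(x)$, a contradiction. Therefore
$u_\eta\ge v$ on $K$.

The set $\{v<-\eta\}$ is relatively compact in $D$. For large $\beta$ we have
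$\chi_v^n\le(F_1+2\eps)\omega^n$ on this set. Proposition~\ref{prop:psh}, applied to
$v+\eta$ on $D$, shows that
\[
u_\eta\ge-\eta-C\,\cT\bigl((F_1+2\eps)\one_D\bigr)\qquad\text{on }K .
\]
Off $K$ this is trivial. Since $F_1$ is bounded and $|D|<\infty$, dominated convergence gives
$\cT((F_1+2\eps)\one_D)\to\cT(F_1)\le\cT(F)$ as $\eps\to0$. Letting then $\eta\to0$, we
obtain \eqref{eq:mainest} on $\Omega\cap\cM$, and by continuity on $\Omega\cap X_\reg$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abp}]
We may assume $\cW_{R^{2n}}(F)<\infty$. Let $o$ be the centre of the ball. On a
Cartan--Hadamard manifold, $\rho_o=\frac12d(o,\cdot)^2$ is smooth and
$\chi=\ddb\rho_o\ge\omega$. For $a>R^{-2}m_F(R^{2n})^{1/n}$ put
\[
\tilde u=\frac ua+\frac{R^2}2-\rho_o\ge\frac ua .
\]
Then $\chi_{\tilde u}=a^{-1}\ddb u$, so Theorem~\ref{thm:main} applies to $\tilde u$ with
the density $a^{-n}F$. It gives
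\[
u\ge-\frac{aR^2}2-C\int_0^\infty\bigl(m_F(s)^{1/n}-as^{1/n}\bigr)_+\frac{ds}s .
\]
As $m_F(s)/s$ is non-increasing, the integrand vanishes for $s\ge R^{2n}$. Let $a$ decrease
to $R^{-2}m_F(R^{2n})^{1/n}$ and use the first inequality in \eqref{eq:elem}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} estimates on compact K\"ahler manifolds}
\label{sec:compact}

Let $\cM$ be as in Theorem~\ref{thm:compact}, with $\mu_1$ the first positive eigenvalue of
$-\Delta$. Put
\[
\Theta=V\bigl(\mu_1^{-1}+\log(2+V)\bigr).
\]
By Lemma~\ref{lem:peak} and Stokes' theorem, every smooth $v$ with $\omega_v\ge0$ satisfies
\begin{equation}\label{eq:globaldensity}
|B_x(s)|\le(40s)^nV,\qquad\int_{B_x(s)}\omega_v\wedge\omega^{n-1}\le(40s)^{n-1}V
\end{equation}
for $s\le1/8$. For larger $s$ these bounds are trivial.

\begin{lem}\label{lem:weak}
Let $u\in C^2(\cM)$ satisfy $\Delta u\ge-n$ and $\sup u=0$. Then
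$|\{u<-C_5\Theta/\eps\}|\le\eps$ for $0<\eps\le1$.
\end{lem}

\begin{proof}
Subtract a constant from $u$ to get a function $w$ with median zero. If a Lipschitz function
$h$ vanishes on a set of volume at least $V/2$, the Poincar\'e inequality gives
$\mu_1\int h^2\le2\int|\partial h|^2$. All integrals here are taken with respect to
$\omega^n$.

First take $h=w_+$. Then $\int|\partial h|^2=-\int h\Delta w\le n\int h$ and
$(\int h)^2\le V\int h^2$, so $\int w_+\le2nV/\mu_1$. Lemma~\ref{lem:potential} with
$\sigma=\one_{\{w>0\}}\omega^n$, together with \eqref{eq:globaldensity}, now gives
$\sup w\le C\Theta$.

Next take $h=\min\{w_-,s\}$. Then $\int|\partial h|^2=-\int(s-h)\Delta w\le nsV$, and hence
$|\{w<-s\}|\le2nV/(\mu_1s)$. Since $u=w-\sup w$, the lemma follows.
\end{proof}

The next proposition is a Skoda inequality with explicit constants.

\begin{prop}\label{prop:skoda}
Let $v\in C^\infty(\cM)$ satisfy $\omega_v\ge0$ and $\sup v=0$. Then
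$|\{v<-C_6\Theta t\}|\le e^{-t}$ for all $t\ge1$.
\end{prop}

\begin{proof}
Put $w=-v-C_5\Theta/m_0$, $E=\{w>0\}$ and $\sigma=\one_E\,\omega_v\wedge\omega^{n-1}$. By
Lemma~\ref{lem:weak}, $|E|\le m_0$. Let $t'=t+\log(40^n(2+V))\ge3$. By
\eqref{eq:globaldensity}, Lemma~\ref{lem:split} applies with $t'$ in place of $t$, with
$b=40^{n-1}V$ and with $\kappa=e^{-t}$. It remains to note that $bt'\le C\Theta t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Dividing $\chi$ and $u$ by $M$, and $F$ by $M^n$, leaves $F/V_\chi$ unchanged. So we may
assume $M=1$ and $\sup u=0$. Then $\Delta u\ge-n$. Let $\hat F$ be
$\chi_u^n/(V_\chi\omega^n)$ where $\chi_u>0$, and zero elsewhere. It is continuous, and
$W:=\cW_1(\hat F)\le\cW_1(F/V_\chi)$.

We claim that if $\int_{\{u<-s\}}\hat F\omega^n\le a^n$ with $0\le a<1$, then
\begin{equation}\label{eq:step}
\bigl|\{u<-s-C_6\Theta\,a\,t\}\bigr|\le e^{-t}\qquad(t\ge1).
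\end{equation}
Let $0<\eta<1-a$ and $a'=a+\eta$. Choose a smooth $G>0$ with $G>\hat F$ on
$\{u\le-s-\eta\}$ and $\int G\omega^n=(a')^n$. By Yau's theorem \cite{Yau} there is a smooth
$v$ with
\[
\chi_v^n=V_\chi(a')^{-n}G\,\omega^n,\qquad\chi_v>0,\qquad\sup v=0 .
\]
At a minimum point of $u-a'v$ we have $\chi_u\ge a'\chi_v>0$, and hence $\hat F\ge G$. So
$u>-s-\eta$ at this point, and therefore $u\ge-s-\eta+a'v$ on $\cM$. Since
$\omega_v\ge\chi_v$, Proposition~\ref{prop:skoda} applies to $v$. Letting $\eta\to0$ proves
\eqref{eq:step}.

Now put $t_j=2^j(1+W)$ and $a_j=m_{\hat F}(e^{-t_j})^{1/n}$. By \eqref{eq:elem}, $a_j<1$ and
$\sum t_ja_j\le2W$. Define
\[
s_0=C_5\Theta e^{t_0},\qquad s_{j+1}=s_j+C_6\Theta\,a_jt_{j+1}.
\]
Lemma~\ref{lem:weak} and \eqref{eq:step} show inductively that $|\{u<-s_j\}|\le e^{-t_j}$.
Consequently
\[
\osc_\cM u\le\lim s_j\le C_5\Theta e^{1+W}+4C_6\Theta W\le C\Theta e^W,
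\]
which proves \eqref{eq:compact}. If $\cM=Y$, then $\Theta\le CV^3$ by
Proposition~\ref{prop:eigen} and \eqref{eq:vollower}. This gives \eqref{eq:compact2}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} estimates on subvarieties of Hermitian
manifolds}\label{sec:herm}

Here we apply Corollary~\ref{cor:abp} in a chart of the ambient manifold. No information
about $X$ is required.

\begin{proof}[Proof of Theorem~\ref{thm:herm}]
By compactness there is $K=K(Y,\omega)\ge1$ such that every point of $Y$ is the centre of a
coordinate ball $\{|z|<2\}$ on which
\[
K^{-1}\omega_0\le\omega\le K\omega_0,\qquad \omega_0=\ddb|z|^2 .
\]
Choose $x_0\in X_\reg$ with $u(x_0)<\inf u+\eps/(2K)$, and take such a ball centred at
$x_0$. On the regular part of $\Omega=X\cap\{|z|<1\}$ put
\[
\tilde u=u-\inf u+\frac\eps K\bigl(|z|^2-1\bigr).
\]
Then $\liminf_{x\to\partial\Omega}\tilde u\ge0$, $\tilde u(x_0)<-\eps/(2K)$ and
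$\{\tilde u<0\}\subset E$. Moreover $\ddb\tilde u\le\chi_u$. So on $\{\tilde u<0\}$ the
function $\tilde u$ satisfies \eqref{eq:D} for the flat metric $\omega_0$, the zero
background form, and the density $\tilde F$ defined by
$\tilde F\omega_0^n=F\one_E\,\omega^n$.

Computed with respect to $\omega_0$, the function $m_{\tilde F}$ satisfies
\[
m_{\tilde F}(2^ns)\le m_{F\one_E}\bigl((2K)^ns\bigr)\le(2K)^n\,m_{F\one_E}(s).
\]
The ball $\{|z|<1\}$ has radius $\sqrt2$ for $\omega_0$. Corollary~\ref{cor:abp} therefore
gives $\eps/(2K)\le2KC_n\cW_1(F\one_E)$, which is \eqref{eq:herm}.

Assertion (1) follows from the second part of Proposition~\ref{prop:orlicz}. Assertion (2)
follows from $\cW_1(F\one_E)\le e^{(\inf u+\eps)/n}\cW_1(G)$.
\end{proof}

\section{Two examples}\label{sec:ex}

The first example identifies the functional $\cT$.

\begin{ex}\label{ex:radial}
Let $\omega=\ddb|z|^2$ on $\mathbb C^n$. Let $F>0$ be smooth, radial and non-increasing,
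with $F(0)>1$ and $F\le1/2$ near infinity. The ball $\{|z|^2<\rho\}$ has volume
$s=(2\pi\rho)^n$, and the integral of $F$ over it is $m_F(s)$. A radial plurisubharmonic
function $U(|z|^2)$ has Monge--Amp\`ere mass $(2\pi\rho U'(\rho))^n$ on this ball. Hence
$u=U(|z|^2)-|z|^2$ solves $\omega_u^n=F\omega^n$ exactly when
\[
s\frac{du}{ds}=\frac1{2\pi n}\bigl(m_F(s)^{1/n}-s^{1/n}\bigr).
\]
Let $\Omega$ be the ball whose volume is the positive root of $m_F(s)=s$, and normalize
$u=0$ on $\partial\Omega$. Then
\[
-u(0)=\frac{\cT(F)}{2\pi n}=\frac{\cT(F\one_\Omega)}{2\pi n}.
\]
So for every such profile, \eqref{eq:mainest} is an equality up to a dimensional factor.
\end{ex}

The second example shows that the volume cannot be removed from
Theorem~\ref{thm:compact}, and that the geometric hypotheses cannot be replaced by a Sobolev
inequality.

\begin{ex}\label{ex:expander}
Let $n\ge2$. By \cite{Brooks} there are connected finite covers $\Sigma_j$ of a closed
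hyperbolic surface, with degrees tending to infinity, whose first positive eigenvalues are
bounded away from zero. Let $\cM_j=\Sigma_j\times T$, where $T$ is a fixed flat complex
torus of dimension $n-1$. After a fixed rescaling all $\cM_j$ satisfy \eqref{eq:G}. We have
$\mu_1\ge c$ and $V=|\cM_j|\to\infty$. In this example the constants may depend on the fixed
data, but not on $j$.

Fix a non-zero bump function, non-negative and supported in a small disc of the base
surface. Let $\xi$ be its copy on one lift of the disc, regarded as a function on $\cM_j$.
The number $I=\int\xi\,\omega^n$ does not depend on $j$. For $1\le A\le V/(2I)$ put
\[
F=1+A\Bigl(\xi-\frac IV\Bigr)\ge\frac12 ,
\]
and solve $\Delta u=F-1$. The solution depends only on the first factor, so $\omega_u>0$ and
$\omega_u^n=F\omega^n$. For large $j$,
\[
C\osc u\ge\int u\,\Delta\xi\,\omega^n=A\Bigl(\int\xi^2\omega^n-\frac{I^2}V\Bigr)\ge cA .
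\]

Take first $A=V/(2I)$. Then $F/V$ is bounded, hence so is $\cW_1(F/V)$, while
$\osc u\ge cV$. Thus the dependence on $V$ in \eqref{eq:compact} is optimal up to the
logarithm.

Take next $A=V^{1/p}$ with $1<p<n$. The manifolds $\cM_j$ have uniformly bounded local
geometry and a uniform spectral gap, so
\[
\|h-\bar h\|_{L^{2n/(n-1)}}\le C\|\nabla h\|_{L^2},
\]
where $\bar h$ is the mean of $h$. This inequality is scale invariant, so it also holds for
the metrics $V^{-1/n}\omega$, which have volume one. For these metrics $\|F\|_{L^p}\le C$,
but the solution $V^{-1/n}u$ has oscillation at least $cV^{1/p-1/n}\to\infty$.
\end{ex}

\appendix

\section{A lower bound for the first eigenvalue}\label{app}

The following estimate was used for \eqref{eq:compact2}. It is a standard consequence of
the monotonicity formula, and we include the argument for completeness.

\begin{prop}\label{prop:eigen}
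If $Y$ is compact and connected, has complex dimension $n$ and volume $V$, and satisfies
\eqref{eq:G}, then $\mu_1\ge cV^{-2}$.
\end{prop}

\begin{proof}
By Cheeger's inequality \cite{Cheeger} it suffices to show that the Cheeger constant $h$ is
at least $c/V$. In view of \eqref{eq:vollower} we may assume $h\le1$. Let $A$ be a set of
finite perimeter, of positive volume at most half that of $Y$, with
$P(A)=h\operatorname{vol}(A)$. If $A_t$ is its image under the flow of a vector field $Z$,
then
\[
P(A_t)\ge P(A)-h\,|\operatorname{vol}(A_t)-\operatorname{vol}(A)| .
\]
Hence the reduced boundary $S$ of $A$ satisfies
$\int_S\operatorname{div}_SZ\le\int_S|Z|$.

Fix $x\in S$, and let $d=d(x,\cdot)$ and $p=2n-1$. For small $\eps>0$ put
\[
Z=k(d)\,d\,\nabla d,\qquad
k(d)=\zeta(d^2)\max\{d,\eps\}^{-p}\,e^{(p+1)\max\{d,\eps\}} .
\]
By approximation, this Lipschitz field is admissible for almost every $\eps$. The function
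$k$ is non-increasing, so the Hessian comparison theorem gives
\[
\operatorname{div}_SZ-|Z|\ge p\bigl(1-\tfrac12d^2\bigr)k+d\,k'-d\,k .
\]
The right-hand side is at least $\eps^{-p}/2$ for $d<\eps$, and at least $-C$ for $d>\eps$.
Thus the area of $S\cap\{d<\eps\}$ is at most $C\eps^pP(A)$. Since $S$ has density one at
$x$, letting $\eps\to0$ gives $P(A)\ge c$. Therefore $h\ge c/V$.
\end{proof}

\end{document}
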